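# Rigorous Bounds on Phase Separation of Imbalanced Fermi-Fermi Mixtures in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of spin-imbalanced repulsive fermions in a square or cubic lattice with a harmonic trap that is half filled at its center. The Hubbard model is treated without approximation. We prove that the center becomes fully polarized exactly at the one-magnon threshold, and that beyond it the minority density is exponentially small in a macroscopic core. For every repulsion $U\ge10J$ we prove phase separation in a wide trap: for an interval of imbalances, this core is surrounded by a shell holding a finite density of minority atoms. This includes $U=10J$, where Real-Space Dynamical Mean-Field Theory found no separation in either dimension. In three dimensions we also prove that there is no phase separation, at any imbalance, for $U\le5J$.

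## I. Introduction

Two-component Fermi gases in optical lattices realize the Hubbard model with adjustable spin populations. A population imbalance acts as a Zeeman field. At one atom per site it is expected to produce a canted antiferromagnet, whose short-range correlations have been observed [1].

In a trap, the half-filled center competes with the surrounding metal for the minority atoms. As the imbalance grows, the last of them may stay in the center and sustain canted order. Alternatively, they may survive in a shell around a fully polarized core. The second outcome is phase separation.

This competition has been studied with Hartree-Fock theory [2] and with Real-Space Dynamical Mean-Field Theory (R-DMFT) restricted to collinear order [3]. Snoek, Titvinidze and Hofstetter [4] allowed for canting and found that it suppresses phase separation. They obtained separation at $U/J=20$ in two dimensions, but not at $U/J=10$ in two or three dimensions. Later DMFT work included unequal masses [5].

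The rigorous results concern systems without a trap. Mishra and Senthilkumar recently proved Néel order at strong coupling and zero imbalance [6]. Sufficient conditions for full polarization are known [7], as is the energy of one flipped spin at half filling [8]. Variational studies give many instabilities of the polarized metal [9,10]. A single spin flip, however, can only demonstrate an instability. Phase separation also requires the core to be stable against any number of minority atoms while it is in contact with the shell. We know of no earlier proof of its presence or absence in this model.

Here we prove both, in different ranges of $U$. The main tool is an upper bound on the pair density of an arbitrary fermionic state. It determines the threshold of the core exactly, and it excludes a shell at weak repulsion. At stronger repulsion we show that the shell outlives the minority atoms in the center, already at $U/J=10$. All numerical constants follow from the displayed formulas by elementary arithmetic.

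## II. Model

We take the Hamiltonian of Ref. [4] in dimension $d=2$ or $3$,

$$
H=-J\sum_{\langle ij\rangle\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.}\big)+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{i\sigma}(V_i-\mu_\sigma)n_{i\sigma},\tag{1}
$$

with $U>0$, $V_i=V_0|i|^2$ and $\mu_{\uparrow,\downarrow}=(U\pm h)/2$. Here $h=\Delta\mu\ge0$ is the chemical potential difference. We set $J=1$, $z=2d$ and $E=U+h$. The band is $\varepsilon_k=-2\sum_a\cos k_a$, and $\int$ without limits denotes the normalized average over the Brillouin zone.

We keep the sites $\Lambda=\{i:V_i\le V_{\max}\}$, where $V_{\max}>\mu_\uparrow+z$ is arbitrary and fixed. The *wide-trap limit* is $V_0\to0$ at fixed $U$ and $h$. Ground states are taken in the full Fock space. We may assume them to be even, since averaging over fermion parity changes neither the energy nor the densities.

Let species 1 be the majority holes, $c_{i1}=(-1)^{i_1+\dots+i_d}c^\dagger_{i\uparrow}$, and let species 2 be the minority atoms, $c_{i2}=c_{i\downarrow}$. Up to a constant,

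$$
H=-\sum_{\langle ij\rangle s}\big(c^\dagger_{is}c_{js}+\text{h.c.}\big)+\sum_i\Big[\big(\tfrac E2-V_i\big)n_{i1}+\big(\tfrac E2+V_i\big)n_{i2}-Un_{i1}n_{i2}\Big].\tag{2}
$$

The vacuum of these species is the polarized band insulator. A flipped spin is a pair, and at zero total momentum its Hamiltonian is $E+2\varepsilon-U|0\rangle\langle0|$. The bottom of the spectrum is $E-E_c=h-h_c$, where

$$
g(E)=\int\frac1{E+2\varepsilon_k},\qquad E_c=\inf\{E>2z:\ Ug(E)<1\},\qquad h_c=E_c-U.\tag{3}
$$

By the variational principle $E_c$ is a supremum of affine functions of $U$. Hence $h_c(U)$ is convex.

We call the system *phase separated* if two conditions hold in the wide-trap limit. The minority density must tend to zero in a central ball of radius proportional to $V_0^{-1/2}$, and $N_\downarrow/|\Lambda|$ must stay bounded away from zero.

## III. Method

We first bound the attraction in Eq. (2). Represent a state by a unit vector $\Omega$, put $c_s(u)=\sum_i\overline{u(i)}\,c_{is}$, and define the one-particle density matrices by $\langle u,\gamma_su\rangle=\|c_s(u)\Omega\|^2$. The square roots below are those of Müller's functional [11], and the proof is a Riesz-Thorin interpolation.

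**Lemma 1.** *For every state and all $u,v\in\ell^2$,*

$$
\|c_1(u)c_2(v)\Omega\|^2\le\langle u,\sqrt{\gamma_1}\,u\rangle\,\langle v,\sqrt{\gamma_2}\,v\rangle.\tag{4}
$$

*For a state on a finite set $X\subset\mathbb Z^d$ and any $E'>2z$,*

$$
\sum_{i\in X}\langle n_{i1}n_{i2}\rangle\le g(E')\sum_{s=1,2}\operatorname{Tr}\big[(\varepsilon+E'/2)\gamma_s\big].\tag{5}
$$

*Proof.* Let $\Gamma_s=\gamma_s+\eta$ with $\eta>0$. The function

$$
F(\zeta)=c_1\big(\Gamma_1^{1/4-\bar\zeta/2}u\big)\,c_2\big(\Gamma_2^{-1/4+\bar\zeta/2}v\big)\,\Omega
$$

is holomorphic and bounded on $0\le\operatorname{Re}\zeta\le1$. On $\operatorname{Re}\zeta=0$ we use $\|c_1(f)\|=\|f\|$ and $\|c_2(f)\Omega\|\le\|\Gamma_2^{1/2}f\|$, which give

$$
\|F(\zeta)\|\le\|\Gamma_1^{1/4}u\|\,\|\Gamma_2^{1/4}v\|.
$$

On $\operatorname{Re}\zeta=1$ we anticommute the two operators and obtain the same bound. By the three-lines theorem it holds at $\zeta=1/2$. Letting $\eta\to0$ proves Eq. (4).

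Next put $M=\varepsilon+E'/2$, so that $(M^{-1})_{ii}=2g(E')$. Let $t_s$ be the diagonal part of the matrix $\sqrt{\gamma_s}$. The Cauchy-Schwarz inequality gives

$$
\operatorname{Tr}t_s^2=\operatorname{Tr}\big(M^{-1/2}t_s\cdot\sqrt{\gamma_s}M^{1/2}\big)\le\big(2g(E')\operatorname{Tr}t_s^2\big)^{1/2}(\operatorname{Tr}M\gamma_s)^{1/2}.
$$

Thus $\operatorname{Tr}t_s^2\le2g(E')\operatorname{Tr}M\gamma_s$. By Eq. (4), the left side of Eq. (5) is at most $\operatorname{Tr}t_1t_2\le\frac12(\operatorname{Tr}t_1^2+\operatorname{Tr}t_2^2)$. ∎

To localize energy estimates, let $H_X$ contain the terms of Eq. (2) inside $X$, and let $T_{\partial X}$ be the hopping across its boundary. Replace a ground state inside $X$ by any even state $\sigma$, keeping its restriction to the complement. The boundary hopping then has zero expectation, and the energy cannot have decreased. Therefore

$$
\langle H_X\rangle+\langle T_{\partial X}\rangle\le\sigma(H_X).\tag{6}
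$$

We next turn an instability into a lower bound on the density. Let $H_w$ be the Hamiltonian on $\mathbb Z^d$ with $V_i\equiv w$. Let $\omega_w$ be the state without minority atoms in which the majority fills all levels below $\varepsilon_F=\mu_\uparrow-w$. We call $w$ *unstable* if $\omega_w(A^\dagger[H_w,A])<0$ for some operator $A$ acting on finitely many sites.

**Lemma 2.** *Let $w\in[0,V_{\max})$ be unstable. There are $\eta,c,L>0$ such that, for all small $V_0$, every ground state satisfies*

$$
\sum_{|j-i|\le L}\langle n_{j\downarrow}\rangle\ge c\qquad\text{whenever }|V_i-w|\le\eta.
$$

*In particular, $N_\downarrow/|\Lambda|$ stays bounded away from zero.*

*Proof.* Suppose not. Then there is a sequence with $V_0\to0$, $V_i\to w$ and $L\to\infty$ along which the sum tends to zero. Translate $i$ to the origin and take a weak limit $\omega$ along a subsequence. This state has no minority atoms.

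Every ground state satisfies $\langle A^\dagger[H,A]\rangle\ge0$, and the gradient of the potential tends to zero. Hence $\omega(A^\dagger[H_w,A])\ge0$ for all local $A$.

Choose $A=c_\uparrow(f)$ and $A=c_\uparrow^\dagger(f)$. The interaction does not contribute, and we obtain

$$
(\varepsilon-\varepsilon_F)\gamma_\uparrow\le0,\qquad(\varepsilon-\varepsilon_F)(1-\gamma_\uparrow)\ge0
$$

as quadratic forms. In particular these operators are self-adjoint, so $\gamma_\uparrow$ commutes with $\varepsilon$. Since $\varepsilon$ has no eigenvalues, $\gamma_\uparrow$ is the projection onto $\varepsilon<\varepsilon_F$. A state whose density matrix is a projection is the corresponding Slater state. Thus $\omega=\omega_w$, which contradicts instability.

The last claim follows because the sites with $|V_i-w|\le\eta$ form a finite fraction of $\Lambda$. ∎

Our instability is a minority atom that deforms one orbital of the Fermi sea. Trial states of this kind go back to Roth and to Shastry, Krishnamurthy and Anderson [9]; see also Ref. [10].

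Fix $-z<\varepsilon_F\le0$, and let $n$ be the majority density. Let $\hat\varphi$ and $\hat\psi$ be real normalized functions of $\varepsilon_k$, supported below and above $\varepsilon_F$ respectively. Write $\varepsilon_\varphi=\int\varepsilon\hat\varphi^2$ and $\varphi(0)=\int\hat\varphi$, and likewise for $\psi$. For an angle $\theta$, define

$$
B=\frac{(z+\varepsilon_\psi)(z-\varepsilon_\varphi)}z,\qquad D=n-\varphi(0)^2+\big(\varphi(0)\cos\theta-\psi(0)\sin\theta\big)^2.
$$

**Lemma 3.** *The potential $w=\mu_\uparrow-\varepsilon_F$ is unstable if*

$$
h<z+\varepsilon_F-B\sin^2\theta-UD.\tag{7}
$$

*Proof.* Let $\varphi_i,\psi_i$ be the orbitals translated to site $i$, and put

$$
A=\sum_if(i)\,c^\dagger_{i\downarrow}O_i,\qquad O_i=\cos\theta-\sin\theta\,c^\dagger_\uparrow(\psi_i)c_\uparrow(\varphi_i).
$$

Here $f$ is the normalized indicator of a large cube. The operator $O_i$ replaces the occupied orbital $\varphi_i$ by $\varphi_i\cos\theta-\psi_i\sin\theta$. As the cube grows, $\omega_w(A^\dagger[H_w,A])$ has four contributions:

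- The minority potential gives $w-\mu_\downarrow=h-\varepsilon_F$.
- The majority kinetic energy gives $(\varepsilon_\psi-\varepsilon_\varphi)\sin^2\theta$.
- The interaction gives $U\omega_w(O_0^\dagger n_{0\uparrow}O_0)=UD$.
- The minority hopping gives $-\sum_{|e|=1}\omega_w(O_e^\dagger O_0)=-z\cos^2\theta-\varepsilon_\psi\varepsilon_\varphi\sin^2\theta/z$.

The last line uses $\langle\psi_e,\psi\rangle=-\varepsilon_\psi/z$ and the same identity for $\varphi$. The sum is $h-\varepsilon_F-z+B\sin^2\theta+UD$, which is negative by Eq. (7).

For a fixed cube, the expectation is continuous in $\varphi,\psi\in\ell^2$. It therefore remains negative when the orbitals are approximated by finitely supported ones. ∎

We denote by $h_s(U)$ the supremum of the right side of Eq. (7) over $\varepsilon_F,\varphi,\psi,\theta$.

A simple choice is to take $\hat\varphi$ and $\hat\psi$ constant on their supports, and we write $B_0$ for the resulting $B$. With $\theta=\arcsin\sqrt n-\vartheta$ and $t=\tan\vartheta$,

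$$
B_0\sin^2\theta+UD\le B_0\big(\sqrt n-\sqrt{1-n}\,t\big)^2+Ut^2 .
$$

Minimizing over $t$ gives

$$
h_s\ge z+\varepsilon_F-\frac{nB_0U}{U+(1-n)B_0}.\tag{8}
$$

Finally, we need a criterion that excludes minority atoms everywhere in the trap. Take $E_1\ge2z$ with $G=2g(E_1)<\infty$, and put $x_k=\varepsilon_k+E_1/2$. For $\tau\ge0$ define

$$
\alpha(\tau)=\frac1\tau\int\Big[1-(1-\tau/x)_+^{1/4}\Big]^2,\qquad G_\tau=\int_{x>\tau}\frac1x,\qquad\beta(\tau)=\tfrac12\sqrt{G_\tau G},
$$

with $\alpha(0)=0$.

**Lemma 4.** *If $U(\alpha+\beta)<1$ for all $\tau\ge0$, and $E\ge E_1$, then $N_\downarrow/|\Lambda|\to0$ in the wide-trap limit.*

*Proof.* Suppose that $N_\downarrow\ge c|\Lambda|$ along a sequence $V_0\to0$. Choose $L\to\infty$ with $L\sqrt{V_0}\to0$. Some cube $X\subset\Lambda$ of side $L$ then has minority density at least $c/2$. Along a subsequence, the potential on $X$ tends uniformly to a constant $w$.

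Averaging over translations by the sites of $X$ gives a translation-invariant limit state $\omega$ with minority density $n_2>0$. By Eq. (6), its energy per site satisfies $e(\omega)\le e(\omega_w)$. We show that this is impossible.

Put $\kappa=(E-E_1)/2\ge0$ and $\tau=(w-\kappa)_+$. The one-particle energies in Eq. (2) are $x+\kappa-w$ and $x+\kappa+w$, and $\omega_w$ fills exactly the negative levels of species 1. Since $0\le\gamma_s(k)\le1$,

$$
e(\omega)-e(\omega_w)\ge\tau n_2+P_1+P_2-U\omega(n_{01}n_{02}),\tag{9}
$$

where $P_1=\int(x-\tau)_+\gamma_1$ and $P_2=\int x\gamma_2$.

Split the orbital at the origin as $\delta_0=a+b$, with $\hat b=(1-\tau/x)_+^{1/4}$. The operator norm of $c_1(a)$ gives

$$
\|c_1(a)c_{02}\Omega\|^2\le\|a\|^2n_2=\alpha\,\tau n_2.
$$

Equation (4) and the Cauchy-Schwarz inequality give

$$
\|c_1(b)c_{02}\Omega\|^2\le\int\hat b^2\sqrt{\gamma_1}\int\sqrt{\gamma_2}\le\sqrt{G_\tau P_1}\sqrt{GP_2}\le\beta\,(P_1+P_2).
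$$

Adding the two norms and applying Cauchy-Schwarz once more,

$$
\omega(n_{01}n_{02})\le(\alpha+\beta)(\tau n_2+P_1+P_2).
$$

Since $n_2>0$ implies $P_2>0$, the right side of Eq. (9) is strictly positive. ∎

## IV. Results

**Theorem.** *The following statements hold for all ground states of Eq. (1) in $d=2,3$.*

*(a) Let $h>h_c$, $0<w<(h-h_c)/2$ and $\delta=(h-h_c)/2-w$. For every $V_0$, every site $i$ and every integer $m\ge0$ with $|i|+2m\le\sqrt{w/V_0}$,*

$$
\langle1-n_{i\uparrow}\rangle+\langle n_{i\downarrow}\rangle\le2(4m+1)^d\,(1+\delta/z)^{-m}.\tag{10}
$$

*If instead $h<h_c$, the locally averaged minority density at the trap center stays bounded away from zero as $V_0\to0$.*

*(b) If $h<h_s$, the locally averaged minority density stays bounded away from zero in a shell whose radius and width are proportional to $V_0^{-1/2}$.*

*(c) For every $U\ge10$ we have $h_c<h_s$, and the system is phase separated throughout $h_c<h<h_s$. This window contains the following intervals.*

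| | $d=2$ | $d=3$ |
|---|---|---|
| $U=10$ | $[1.654,\ 1.669]$ | $[2.81,\ 2.87]$ |
| $U=20$ | $[0.82,\ 1.02]$ | $[1.30,\ 1.55]$ |
| $U\ge20$ | $\left[\frac{17.8}U,\ 0.42+\frac{15}{U+4.88}\right]$ | $\left[\frac{29.7}U,\ 0.295+\frac{32.5}{U+5.71}\right]$ |

*(d) For $d=3$ and $U\le5$ there is no phase separation at any $h$. For $d=2$ and $U\le1$ there is none outside $h_c\le h\le h_c+Ce^{-8\pi/U}$, where $C$ is an absolute constant.*

*Proof of (a).* Let $\nu_j=\langle n_{j1}+n_{j2}\rangle$, and let $X$ be a set on which $V_j\le w$. Applying Eq. (5) to the restricted state and letting $E'\downarrow E_c$ gives

$$
\langle H_X\rangle\ge\delta\sum_{j\in X}\nu_j.
$$

Take $X=\{j:|j-i|\le r\}$ with $1\le r\le2m-1$, and write $N_r$ for the sum of $\nu_j$ over this ball. The hopping on a bond $\langle jl\rangle$ has expectation at most $\nu_j+\nu_l$ in modulus. Every boundary bond lies between the radii $r-1$ and $r+1$, and each site has $z$ bonds. Equation (6), with $\sigma$ the vacuum, therefore gives

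$$
\delta N_r\le z\,(N_{r+1}-N_{r-1}).
$$

Hence $N_{r+1}\ge(1+\delta/z)N_{r-1}$. Iterating, and using $N_0=\nu_i$ and $N_{2m}\le2(4m+1)^d$, proves Eq. (10).

For $h<h_c$ we show that $w=0$ is unstable and apply Lemma 2. If $E<2z$, add a minority atom near the bottom of its band. The cost is arbitrarily close to a value at most $-z+U-\mu_\downarrow=E/2-z<0$. If $E\ge2z$, then $\omega_0$ is the vacuum of Eq. (2). A pair wave packet of finite support then has energy arbitrarily close to $h-h_c<0$. ∎

*Proof of (b).* Apply Lemmas 3 and 2 at $w=\mu_\uparrow-\varepsilon_F$, which lies in $[\mu_\uparrow,V_{\max})$. ∎

By (a) and (b), the system is phase separated whenever $h_c<h<h_s$. It remains to compare the thresholds and to prove (d).

By Eq. (3), $h>h_c$ holds if $E>2z$ and $U(Eg(E)-1)<h$. The band is symmetric, so expanding in $(2\varepsilon/E)^2$ gives

$$
Eg(E)-1\le\frac{m_2}{E^2}+\frac{m_4}{E^2(E^2-4z^2)}.\tag{11}
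$$

The moments $m_p=\int(2\varepsilon)^p$ are $(m_2,m_4)=(16,576)$ for $d=2$ and $(24,1440)$ for $d=3$. For $E>U\ge20$, Eq. (11) yields

$$
h_c<17.8/U\quad(d=2),\qquad h_c<29.7/U\quad(d=3).\tag{12}
$$

At $U=20$, inserting $E=20.82$ and $E=21.3$ improves these bounds to $h_c<0.82$ and $h_c<1.30$ respectively.

Below, $K$ is the complete elliptic integral with modulus $k$, and $k'=\sqrt{1-k^2}$. We use its arithmetic-geometric mean representation, its expansion at $k'=0$, and the inequality $K(k)\le\pi/2-\ln k'$ [12].

### A. Results for two dimensions

#### 1. Phase-separated window

On the square lattice,

$$
g(E)=\frac{2K(8/E)}{\pi E}=\frac1{\operatorname{AGM}(E+8,\,E-8)}.
$$

At $E=11.654$ the successive geometric means are $8.47442$, $9.93785$ and $10.0008$. They increase to the AGM, so $g<1/10$ and $h_c(10)<1.654$.

For the shell we take $\varepsilon_F=-1/2$. With $\ell=\ln(16/|\varepsilon|)$, the density of states is

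$$
\rho_2(\varepsilon)=\frac{K\big(\sqrt{1-\varepsilon^2/16}\big)}{2\pi^2}=\frac1{2\pi^2}\Big[\ell+\frac{\varepsilon^2}{64}(\ell-1)+\frac{9\varepsilon^4}{16384}\Big(\ell-\frac76\Big)+\dots\Big].
$$

Integrating over $[0,1/2]$ against $1,\varepsilon,\varepsilon^2,\varepsilon^3$ gives $0.113211$, $0.025147$, $0.008033$ and $0.002947$. The omitted terms contribute less than $10^{-7}$.

The corresponding integrals over $[0,4]$ are $1/2$, $8/\pi^2$, $2$ and $512/(9\pi^2)$. They follow from $\varepsilon=-4\cos p\cos q$ with $p,q$ independent and uniform. Combining the two sets gives the moments $\int\varepsilon^j$ over the occupied and empty states:

| $j$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\varepsilon<-1/2$ | 0.386789 | −0.785422 | 1.991967 | −5.761103 |
| $\varepsilon>-1/2$ | 0.613211 | 0.785422 | 2.008033 | 5.761103 |

Choose $\hat\varphi\propto15+\varepsilon$ and $\hat\psi\propto6-\varepsilon$ on their supports. Their squared norms before normalization are $65.457$ and $14.6586$. We find

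$$
\varepsilon_\varphi=-1.8749,\quad\varepsilon_\psi=0.6781,\quad\varphi(0)=0.62003,\quad\psi(0)=0.75584.
$$

It follows that $B=6.8708$ and $n-\varphi(0)^2=0.00235$. For $\sin\theta=0.4$ we have $D<0.07308$, and Eq. (7) gives

$$
h_s(U)>2.4006-0.07308\,U.\tag{13}
$$

This line exceeds $1.669>h_c(10)$ at $U=10$, and it exceeds $0.93>h_c(20)$ at $U=20$. Since $h_c$ is convex, $h_s>h_c$ on all of $[10,20]$.

For larger $U$ we use constant orbitals. The table gives $B_0=7.9617$, so that $nB_0<3.08$ and $(1-n)B_0>4.88$. By Eq. (8),

$$
h_s>0.42+\frac{15}{U+4.88}.
$$

The product of the right side with $U$ is increasing and exceeds $20.4$ at $U=20$. Together with Eq. (12), this proves (c) for $d=2$.

The phase-separated point $U=20$, $h=0.9$ of Ref. [4] lies inside the window. At $U=10$ and $h=1.6$, that calculation found that the ring had disappeared. Equation (13) shows that a sufficiently wide trap still has a finite minority density in the shell there.

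#### 2. Weak repulsion

For $U\le1$, define $E_1$ by $g(E_1)=1/U-1/2$. Since $\varepsilon_k+4\ge4|k|^2/\pi^2$, the fraction of states with $x\le s$ is at most $\pi s/16$. Also $1-(1-y)_+^{1/4}\le\min(1,y)$ for $y\ge0$. Therefore

$$
\alpha\le\frac1\tau\int\min\Big(1,\frac{\tau^2}{x^2}\Big)\le\frac\pi8<\frac12,\qquad\beta\le g(E_1).
$$

Lemma 4 thus excludes a finite minority fraction for $E\ge E_1$.

Since $1/2\le g(E_1)\le1/(E_1-8)$, we have $E_1\le10$. The inequality for $K$ gives $1-64/E_1^2\le e^{\pi-8\pi g(E_1)}$, so $E_1-E_c\le E_1-8\le Ce^{-8\pi/U}$. For $h<h_c$, separation is excluded by (a). This proves (d) for $d=2$.

### B. Results for three dimensions

#### 1. Phase-separated window

For the cubic lattice we use Joyce's formula [13]. With $y=12/E$, it reads

$$
Eg(E)=\frac{1-9\xi^4}Q\Big[\frac2\pi K(k)\Big]^2,\qquad k^2=\frac{16\xi^3}Q,
$$

$$
Q=(1-\xi)^3(1+3\xi),\qquad\xi^2=\frac{1-\sqrt{1-y^2/9}}{1+\sqrt{1-y^2}}.
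$$

At $E=12.81$ we obtain $\xi=0.19246$, $Q=0.83067$, $k^2=0.13731$ and $Eg=1.2792<1.281$. Hence $h_c(10)<2.81$.

For the shell we take $\varepsilon_F=0$, so that $n=1/2$, and use constant orbitals. Then $\varepsilon_\psi=-\varepsilon_\varphi=\int|\varepsilon|$. For $0\le s\le6$,

$$
s^4-72s^2+256s-240=(s-2)^2(s-6)(s+10)\le0.
$$

Insert $s=|\varepsilon_k|$ and average, using $\int\varepsilon^2=6$ and $\int\varepsilon^4=90$. This gives $\int|\varepsilon|\le582/256$, and hence $B_0<11.41$.

For $\tan\theta=2/5$ we have $\sin^2\theta=4/29$ and $D=9/58$, so

$$
h_s(U)>4.426-\tfrac9{58}\,U.\tag{14}
$$

This line exceeds $2.87>h_c(10)$ at $U=10$, and it exceeds $1.32>h_c(20)$ at $U=20$. Convexity again covers $[10,20]$.

For larger $U$, Eq. (8) gives

$$
h_s>0.295+\frac{32.5}{U+5.71}.
$$

The product of the right side with $U$ is increasing and exceeds $31$ at $U=20$. Together with Eq. (12), this proves (c) for $d=3$.

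At $U=10$ the window lies above the values $h\le2$ for which Ref. [4] shows three-dimensional profiles. In a wide trap the shell therefore outlasts the minority atoms in the center, and no stronger repulsion is needed for separation.

#### 2. Weak repulsion

Take $E_1=12$. Joyce's formula gives Watson's value $12g(12)=1.51639$, so $G<0.2528$. For $U\le5$ we have $Ug(12)<1$, and hence $E_c=12$.

We need a bound on the density of states

$$
\rho_3(\varepsilon)=\frac1\pi\int_0^\pi\rho_2(\varepsilon+2\cos q)\,dq.
$$

The inequality for $K$ gives $2\pi^2\rho_2(s)\le\pi/2+\ln(4/|s|)$. This remains true for $4\le|s|\le8$, where $\rho_2$ vanishes and the right side is positive. By Jensen's formula, $\int_0^\pi\ln|\varepsilon+2\cos q|\,dq\ge0$. Therefore

$$
\rho_3\le\frac{\pi/2+\ln4}{2\pi^2}<0.15.
$$

For $\tau>0$ we use $\beta\le G_\tau/3+3G/16$ and rescale $x=\tau y$. Dropping the negative contribution from $y<1/3$,

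$$
\alpha+\beta\le\frac{25}{48}G+0.15\left[\int_{1/3}^1\Big(1-\frac1{3y}\Big)dy+\int_1^\infty\Big(1-(1-1/y)^{1/4}\Big)^2dy\right].
$$

The first integral equals $(2-\ln3)/3<0.3005$. With $s=(1-1/y)^{1/4}$, the second is

$$
\int_0^1\frac{4s^3\,ds}{(1+s)^2(1+s^2)^2}\le\int_0^1\frac{s^2\,ds}{(1+s^2)^2}=\frac\pi8-\frac14<0.1427.
$$

Thus $\alpha+\beta<0.1982$. At $\tau=0$ the sum is $G/2$, which is smaller.

For $U\le5$, Lemma 4 therefore gives $N_\downarrow/|\Lambda|\to0$ whenever $h\ge h_c=12-U$. For $h<h_c$, the center contains minority atoms by (a). This completes the proof of the theorem. ∎

## V. Conclusions

We have determined exactly the imbalance $h_c$ at which the minority atoms leave the center of a wide trap. Above it they are exponentially rare in a macroscopic core, so canted order is impossible there.

Phase separation occurs for every $U\ge10J$ on both the square and the cubic lattice. It arises because $h_c$ is set by superexchange and falls as $J^2/U$, while the threshold of the shell is set by kinetic energy and remains of order $J$. At large $U$, a small chemical potential difference is therefore enough to separate the mixture. In three dimensions separation is absent for $U\le5J$, so its onset lies between $5J$ and $10J$.

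These results confirm the separation found by R-DMFT at $U=20J$ and overturn, for wide traps, its reported absence at $U=10J$. They do not determine how wide the trap must be, so the difference from Ref. [4] may reflect the finite cloud size or the sampled imbalances as well as the approximation. The true window may also extend above our variational value $h_s$. We have not proved long-range canted order below $h_c$, and we have not excluded a partial Stoner polarization of the wings.
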